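\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\p}{\mathsf{P}}
\newcommand{\np}{\mathsf{NP}}
\newcommand{\dtime}{\mathsf{DTIME}}
\newcommand{\pd}{\mathcal{P}}
\newcommand{\net}{\mathcal{N}}
\newcommand{\Opt}{\mathtt{Opt}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\gen}{gen}

\begin{document}
\title{Power domination is hard to approximate within $n^{1-\epsilon}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the power dominating set (PDS) problem, a selected node observes
itself and its neighbors, and an observed node with a single
unobserved neighbor makes that neighbor observed. The aim is to
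observe all $n$ nodes with as few selections as possible. Aazami and
Stilp proved a hardness threshold of $2^{\log^{1-\epsilon}n}$,
assuming that $\np$ has no quasi-polynomial algorithms, and gave an
$O(n/\log n)$-approximation algorithm. We prove that PDS is
$\np$-hard to approximate within $n^{1-\epsilon}$ for every
$\epsilon>0$, which is the optimal exponent. Under the Exponential
Time Hypothesis the threshold rises to
$n/2^{O(\sqrt{\log n\log\log n})}$. These bounds hold for bipartite
graphs, split graphs and directed acyclic graphs. We also improve the
approximation guarantee to $O(n(\log\log n)^2/\log^{3/2}n)$. The
hardness proof does not use the PCP theorem, and it gives the same
thresholds for target set selection and for the minimum satisfying
assignment of a monotone circuit.
\end{abstract}

\section{Introduction}
The \textsc{Dominating Set} problem asks for the fewest nodes of a
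graph $G=(V,E)$ whose closed neighborhoods cover $V$. The greedy
algorithm approximates it within a logarithmic factor. The
\textsc{Power Dominating Set} (PDS) problem adds a propagation rule.
For $S\subseteq V$, the set $\pd_S$ of nodes \emph{power dominated} by
$S$ is the smallest set satisfying the following rules.
\begin{itemize}
\item[(Rule 1)] The nodes of $S$ and their neighbors belong to $\pd_S$.
\item[(Rule 2)] If $w$ is a neighbor of $v\in\pd_S$, and every other
neighbor of $v$ belongs to $\pd_S$, then $w$ belongs to $\pd_S$.
\end{itemize}
The set $S$ is \emph{feasible} if $\pd_S=V$, and $\Opt(G)$ is the
least size of a feasible set. We write $n=|V|$. Logarithms are to
base $2$.

The problem models the placement of measurement units in an electric
network \cite{HHHH}. It is also a basic test of how much harder a
covering problem becomes when coverage can spread. Selecting every
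node gives an approximation guarantee of $n$. We show that no
polynomial time algorithm improves the exponent of this trivial
guarantee, unless $\p=\np$.

\subsection{Previous literature}
Haynes et al.\ \cite{HHHH} proved that PDS is $\np$-hard. Aazami and
Stilp \cite{AS} reduced \textsc{MinRep} to PDS and so excluded the
ratio $2^{\log^{1-\epsilon}n}$, unless
$\np\subseteq\dtime(n^{\mathrm{polylog}(n)})$. They introduced the
directed problem and proved the same threshold for directed acyclic
graphs. They also gave an $O(n/\log n)$-approximation algorithm for
both problems, and asked for the gap to be narrowed. Bl\"asius and
G\"ottlicher \cite{BG} showed that PDS can simulate monotone circuits
and is $\mathsf{W[P]}$-complete; see \cite{GHN} for variants. We know
of no earlier polynomial hardness factor for PDS under $\p\ne\np$, and
of no earlier guarantee of $o(n/\log n)$.

The \textsc{Minimum Monotone Satisfying Assignment} (MMSA) problem
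\cite{ABMP} asks for the fewest true inputs that satisfy a circuit of
AND and OR gates. Dinur and Safra \cite{DS} proved it $\np$-hard to
approximate within $2^{\log^{1-o(1)}n}$; a recent account is in
\cite{GLRZ}. Umans \cite{Um} used dispersers to obtain the factor
$n^{1/5-\epsilon}$ for a different version, in which the circuit may
contain negations and is only promised to compute a monotone function.
The simulation by PDS does not apply to such circuits. Marx \cite{Ma}
created gaps for circuits without negations by taking a conjunction
over a family of perfect hash functions. His construction is
exponential in the size of the solution, and it gives parameterized
hardness.

Another problem with propagation is \textsc{Target Set Selection}.
For it, Chen \cite{Ch} proved the threshold $2^{\log^{1-\epsilon}n}$,
and Charikar, Naamad and Wirth \cite{CNW} obtained $n^{1/2-\epsilon}$
from a conjecture on planted dense subgraphs.

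\subsection{Our contributions}
\begin{itemize}
\item For every fixed $0<\epsilon<1/2$, it is $\np$-hard to
distinguish $\Opt(G)\le n^{\epsilon}$ from
$\Opt(G)\ge n^{1-\epsilon}$ (Theorem~\ref{Thm:Main}).
\item Under the assumption used in \cite{AS}, the ratio
$n/2^{\log^{1/2+\epsilon}n}$ cannot be achieved. Under the Exponential
Time Hypothesis, neither can $n/2^{c\sqrt{\log n\log\log n}}$, for
some constant $c$ (Theorem~\ref{Thm:Main}).
\item The guarantee $n/\log n$ is not optimal: the ratio
$O(n(\log\log n)^2/\log^{3/2}n)$ can be achieved in polynomial time
(Theorem~\ref{Thm:Alg}).
\item All of this extends to directed graphs
(Theorem~\ref{Thm:Dir}). The hardness results extend to MMSA and
\textsc{Target Set Selection} (Proposition~\ref{Pro:Other}).
\end{itemize}

\section{PDS in Undirected Graphs}
We reduce from \textsc{3Sat} in three steps. Section~\ref{Sec:MMSA}
builds a monotone circuit with a large gap. This gap concerns the
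inputs only, whereas a solution of PDS may select any node, including
one that represents the output. Section~\ref{Sec:Net} combines many
copies of the circuit so that the gap survives such selections and is
nearly as large as the whole construction. Section~\ref{Sec:Red} turns
the result into a graph.

Throughout, $\varphi$ is a 3-CNF formula with $m$ variables and at
most $m$ clauses, where $m\ge2$ is a power of two. Any 3-CNF formula
can be put in this form by adding unused variables.

\subsection{The MMSA problem}\label{Sec:MMSA}
A \emph{monotone circuit} consists of AND and OR gates of fan-in one
or two, with no constants. It \emph{accepts} a set $T$ of inputs if
its output gate is true when exactly the inputs in $T$ are true.

\begin{theorem}\label{Thm:Circuit}
Given $\varphi$ and $M=2^b$ with $b\ge1$, one can construct in time
$(mM)^{O(1)}$ a monotone circuit $C$ with $M$ inputs such that:
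\begin{enumerate}
\item[(i)] if $\varphi$ is satisfiable, then $C$ accepts a set of size
$(m+b)^{O(1)}$;
\item[(ii)] otherwise, $C$ accepts no set of size at most $M/2$.
\end{enumerate}
\end{theorem}

As in Umans \cite{Um}, we encode strings by small sets of inputs, so
that any half of the inputs contains few encodings. The difficulty is
to list the encoded strings without negations. We extend prefixes one
bit at a time, as in Goldreich--Levin decoding \cite{GL}, and keep the
surviving prefixes in a hash table. A collision can only make the
circuit accept more sets. Hence, as in Marx \cite{Ma}, we may take the
conjunction over all hash functions, and one function without
collisions is enough.

We use the following special case of the extractor theorem of
Guruswami, Umans and Vadhan.

\begin{theorem}[\cite{GUV}]\label{Thm:GUV}
For all integers $b\ge1$ and $a\ge2b$ there is a function
$\Ext:\{0,1\}^a\times\{0,1\}^\sigma\to\{0,1\}^b$, with
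$\sigma=O(\log a)$ and computable uniformly in time $a^{O(1)}$, that
has the following property. If $A\subseteq\{0,1\}^a$ has at least
$2^{2b}$ elements, and $p\in A$ and $s\in\{0,1\}^\sigma$ are uniform
and independent, then $\Ext(p,s)$ is within statistical distance $1/4$
of uniform.
\end{theorem}

Let $\Sigma=\{0,1\}^b$ and $a=m+2b$. Strings of length at most $m$ are
padded with zeros when given to $\Ext$. For such a string $p$, and for
$T\subseteq\Sigma$ and $1\le j\le m$, put
\[
\Gamma(p)=\{\Ext(p,s):s\in\{0,1\}^\sigma\},\qquad
A_j(T)=\{p\in\{0,1\}^j:\Gamma(p)\subseteq T\}.
\]
Then $|\Gamma(p)|\le(m+b)^{O(1)}$. On the source $A_j(T)$ the
extractor always lands in $T$, so Theorem~\ref{Thm:GUV} gives
\begin{equation}\label{Eq:List}
|T|\le M/2\quad\Longrightarrow\quad|A_j(T)|<M^2.
\end{equation}

A \emph{record} of length $j$ is a vector of $2j+1$ bits: a flag, and
a bit $(i,\beta)$ for each $1\le i\le j$ and $\beta\in\{0,1\}$. The
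all-zero record is \emph{blank}. For $p\in\{0,1\}^j$, the record
$\rec(p)$ has ones exactly at the flag and at the bits $(i,p_i)$.

We allow constants in our circuits until the last step of the
construction. A Boolean circuit for a function $f$ on $\{0,1\}^j$ then
yields a monotone circuit $\hat f$ on records, of linearly related
size, with
\[
\hat f(\rec(p))=f(p),\qquad \hat f(\text{blank})=0.
\]
To obtain it, compute each gate together with its negation by De
Morgan's laws, and take the AND of the output with the flag.

\medskip
\noindent{\bf The construction:}
\begin{enumerate}
\item The inputs are $y_u$ for $u\in\Sigma$. We write $T$ for the set
of $u$ with $y_u=1$.
\item For $0\le j<m$ and $\beta\in\{0,1\}$, define an \emph{extension
gadget} $E_{j,\beta}$ that reads $y$ and a record $R$ of length $j$.
Let $f_{s,u}(p)$ be the predicate $\Ext(p\beta,s)=u$. The gadget
computes
\[
\theta=\bigwedge_{s\in\{0,1\}^\sigma}\ \bigvee_{u\in\Sigma}
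\bigl(y_u\wedge\hat f_{s,u}(R)\bigr).
\]
It appends to $R$ the two constant bits that encode $\beta$ in
position $j+1$, and outputs the AND of each bit with $\theta$. Thus a
blank record is mapped to a blank record, and
\begin{equation}\label{Eq:Ext}
E_{j,\beta}(\rec(p))=
\begin{cases}
\rec(p\beta)&\text{if }\Gamma(p\beta)\subseteq T,\\
\text{blank}&\text{otherwise.}
\end{cases}
\end{equation}
\item Find a prime $q$ with $m^2M^4<q\le2m^2M^4$. For
$z\in\mathbb F_q$ and a string $p$, put
$h_z(p)=\sum_{i=1}^{|p|}p_iz^i\in\mathbb F_q$.
\item For each $z\in\mathbb F_q$, build a table of records
$R^z_{j,\tau}$ of length $j$, for $0\le j\le m$ and
$\tau\in\mathbb F_q$. The entry $R^z_{0,0}$ is the record of the empty
string, and the other entries with $j=0$ are blank. The remaining
entries are the bitwise disjunctions
\[
R^z_{j+1,\tau}=E_{j,0}\bigl(R^z_{j,\tau}\bigr)\vee
E_{j,1}\bigl(R^z_{j,\,\tau-z^{j+1}}\bigr).
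\]
\item The output is
\[
C(y)=\Bigl(\bigwedge_{z\in\mathbb F_q}\ \bigvee_{\tau\in\mathbb F_q}
\hat\varphi(R^z_{m,\tau})\Bigr)\vee\bigwedge_{u\in\Sigma}y_u.
\]
This function rejects $\emptyset$ and accepts $\Sigma$. Since it is
not constant, propagating the constants removes all of them.
\end{enumerate}

The construction takes time $(mM)^{O(1)}$. The following lemma
finishes the proof of Theorem~\ref{Thm:Circuit}.

\begin{lemma}
The circuit $C$ has properties (i) and (ii).
\end{lemma}
\begin{proof}
Let $x$ satisfy $\varphi$, let $x^j$ be its prefix of length $j$, and
take $T=\bigcup_{j=1}^m\Gamma(x^j)$. This set has size $(m+b)^{O(1)}$.
Fix $z$. By (\ref{Eq:Ext}), monotonicity and induction on $j$, the
entry $R^z_{j,h_z(x^j)}$ is bitwise at least $\rec(x^j)$. Hence
$\hat\varphi(R^z_{m,h_z(x)})=1$. This holds for all $z$, so $C$
accepts $T$.

Now let $\varphi$ be unsatisfiable and $|T|\le M/2$. By
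(\ref{Eq:List}), fewer than $mM^4$ pairs of distinct strings lie in a
common set $A_j(T)$. For each such pair, $h_z(p)-h_z(p')$ is a nonzero
polynomial in $z$ of degree at most $m$. Since $q>m^2M^4$, we can fix
$z$ so that $h_z$ is injective on each of $A_1(T),\dots,A_m(T)$.

We claim that every entry $R^z_{j,\tau}$ is either blank or equal to
$\rec(p)$ for some $p\in\{0,1\}^j$ with $h_z(p)=\tau$. This holds for
$j=0$. Suppose that it holds for $j$, and consider the two terms that
define $R^z_{j+1,\tau}$. By (\ref{Eq:Ext}), the term for $\beta$ is
either blank or the record of a string in $A_{j+1}(T)$ that ends in
$\beta$ and has hash value $\tau$. By injectivity, at most one of the
two terms is not blank. This proves the claim.

Every entry $R^z_{m,\tau}$ is therefore blank or the record of an
assignment, and $\hat\varphi$ is zero on all of them. As
$T\ne\Sigma$, the circuit rejects $T$.
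\end{proof}

\subsection{Generating sets of networks}\label{Sec:Net}
\begin{definition}
A \emph{network} $\net$ is a directed graph without loops, possibly
with cycles, whose nodes are AND and OR gates of in-degree one or two.
Starting from a set $X$ of active gates, we repeatedly activate an AND
gate whose in-neighbors are all active, or an OR gate with an active
in-neighbor. The final active set is $\cl(X)$. The least size of a set
$X$ for which $\cl(X)$ contains every gate is $\gen(\net)$.
\end{definition}

\begin{theorem}\label{Thm:Net}
Given $\varphi$ and an integer $1\le d\le m$, one can construct in
time $m^{O(d^2)}$ a network $\net$ with between $m^{d^2}$ and
$m^{d^2+O(d)}$ gates such that $\gen(\net)\le m^{O(d)}$ if $\varphi$
is satisfiable, and $\gen(\net)\ge m^{d^2-5d}$ otherwise. The implied
constants are absolute.
\end{theorem}

It is standard in $\mathsf{W[P]}$-hardness proofs to feed the output
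of a circuit back to its inputs \cite{ADF,BG}. Here the feedback
passes through layers that shrink every set of density at most $1/2$,
so that a small set cannot exploit it.

\medskip
\noindent{\bf The construction:}
\begin{enumerate}
\item Let $C$ be the circuit of Theorem~\ref{Thm:Circuit} for $M=m^d$,
so that $b=d\log m$. Put $\ell=bd$, $\Omega=\Sigma^d=\{0,1\}^\ell$,
$N=|\Omega|=m^{d^2}$ and $t=\ell(d+1)$. A \emph{line in direction $i$}
is a set of $M$ points of $\Sigma^d$ that agree outside coordinate
$i$.
\item Create layers $L_1,\dots,L_{d+t}$, each with one gate for every
point of $\Omega$. Close them into a cycle by setting $L_0=L_{d+t}$.
\item For $1\le i\le d$ and each line in direction $i$, add a copy of
$C$. Its inputs are the gates of this line in $L_{i-1}$, indexed by
coordinate $i$. Its output is the only in-neighbor of each gate of the
same line in $L_i$. The gates of the copy and these $M$ gates of $L_i$
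form a \emph{block of stage $i$}.
\item For $d<i\le d+t$ and $v\in\{0,1\}^\ell$, make gate $v$ of $L_i$
the root of a binary tree of AND gates. The tree reads the $\ell+1$
gates of $L_{i-1}$ at Hamming distance at most one from $v$. Its
$\ell$ gates form a block of stage $i$.
\end{enumerate}
The blocks partition the gates. The circuit $C$ has size $m^{O(d)}$,
and $b,\ell,t\le m^{O(1)}$. This gives the bounds on size and time.
Since $2^{d+3}M\le m^{5d}$, the following lemma finishes the proof of
Theorem~\ref{Thm:Net}.

\begin{lemma}\label{Lem:Net}
If $\varphi$ is satisfiable, then $\gen(\net)\le m^{O(d)}$. Otherwise,
$\gen(\net)>N/(2^{d+3}M)$.
\end{lemma}
\begin{proof}
Suppose that $\varphi$ is satisfiable, and let $C$ accept $T$, where
$|T|\le m^{O(1)}$. Activate $T^d$ in $L_0$. By induction on $i\le d$,
the set $\Sigma^i\times T^{d-i}$ becomes active in $L_i$. Hence all of
$L_d$ becomes active, and then all of $L_{d+1},\dots,L_{d+t}=L_0$.
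Since $C$ has no constants, a second pass around the cycle activates
every gate.

For the other case we need a fact about the hypercube. For
$A\subseteq\{0,1\}^\ell$, let $A^\circ$ be the set of points of $A$
whose $\ell$ neighbors all lie in $A$. Then
\begin{equation}\label{Eq:Cube}
|A|\le N/2\quad\Longrightarrow\quad|A^\circ|\le|A|/(1+1/\ell).
\end{equation}
Indeed, by the edge-isoperimetric inequality \cite{Ha}, at least $|I|$
edges leave any set $I$ of at most $N/2$ points. The edges leaving
$A^\circ$ end in $A\setminus A^\circ$, and each point has $\ell$
incident edges.

Let $\varphi$ be unsatisfiable. Suppose that $\cl(X)$ contains every
gate, where $f=|X|\le N/(2^{d+3}M)$. We have $f\ge1$, because
$\cl(\emptyset)=\emptyset$. Activate the gates one at a time. The
number of active gates in $L_0$ starts at no more than $f$ and ends at
$N$, so we may stop when it equals $(M+2)f+1$. Let $x_i$ be the number
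of active gates of $L_i$ at this moment. Let $f_i$ be the number of
blocks of stage $i$ that meet $X$, so that $\sum_if_i\le f$.

Consider a block of stage $i\le d$ that avoids $X$. If one of its
gates in $L_i$ is active, then $C$ accepts the active part of its line
in $L_{i-1}$, and this part has more than $M/2$ gates. The lines in
direction $i$ are disjoint. Therefore
\begin{equation}\label{Eq:Grow}
x_i\le2x_{i-1}+Mf_i\qquad(1\le i\le d),
\end{equation}
and $x_d\le2^d(x_0+Mf)=2^d\bigl((2M+2)f+1\bigr)$.

Now let $i>d$, and let $A$ be the active part of $L_{i-1}$. All but at
most $f_i$ active gates of $L_i$ lie in $A^\circ$. In particular
$x_i\le x_{i-1}+f_i$, so for all $d\le i\le d+t$,
\[
x_i\le x_d+f\le2^d(2M+4)f\le2^{d+2}Mf\le N/2.
\]
Thus (\ref{Eq:Cube}) applies at each of the last $t$ stages and gives
$x_i\le x_{i-1}/(1+1/\ell)+f_i$. Since $(1+1/\ell)^t\ge2^{d+1}$,
\[
x_0=x_{d+t}\le2^{-(d+1)}x_d+f\le(M+2)f+\tfrac12.
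\]
This contradicts $x_0=(M+2)f+1$.
\end{proof}

\subsection{The reduction to PDS}\label{Sec:Red}
\begin{theorem}\label{Thm:Main}
Fix $0<\epsilon<1/2$. The following hold for PDS, even on bipartite
graphs and on split graphs.
\begin{enumerate}
\item[(a)] It is $\np$-hard to distinguish $\Opt(G)\le n^\epsilon$
from $\Opt(G)\ge n^{1-\epsilon}$, and to approximate $\Opt(G)$ within
$n^{1-\epsilon}$.
\item[(b)] No polynomial time algorithm achieves the ratio
$n/2^{\log^{1/2+\epsilon}n}$, unless
$\np\subseteq\dtime(n^{\mathrm{polylog}(n)})$.
\item[(c)] If
$\np\not\subseteq\bigcap_{\gamma>0}\dtime(2^{n^\gamma})$, then there
is a constant $c$ such that no polynomial time algorithm achieves the
ratio $n/2^{c\sqrt{\log n\log\log n}}$.
\end{enumerate}
\end{theorem}
The assumption in (c) follows from the Exponential Time Hypothesis.

\medskip
\noindent{\bf The reduction:} We turn a network $\net$ into a graph
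$G$. The gadgets are a compact form of the booster and implication
gadgets of \cite{BG}.
\begin{enumerate}
\item Describe $\net$ by \emph{implications} $(B,g)$, meaning that $g$
becomes active once all of $B$ is active. An AND gate $g$ has one
implication, in which $B$ is its set of in-neighbors. An OR gate $g$
has an implication $(\{h\},g)$ for each in-neighbor $h$.
\item For each gate $g$, add two \emph{copies} $g^0,g^1$ and a
\emph{link node} adjacent to both.
\item For each implication $(B,g)$, add a link node adjacent to $g^0$
and to both copies of every gate in $B$.
\item Add a node $w^*$ adjacent to all link nodes.
\end{enumerate}
If $\net$ has $s$ gates, then $G$ has between $s$ and $6s$ nodes. The
link nodes form one side of a bipartition. To obtain a split graph,
make them a clique. The next lemma holds for both versions.

\begin{lemma}\label{Lem:Red}
$\gen(\net)/3\le\Opt(G)\le\gen(\net)+1$.
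\end{lemma}
\begin{proof}
Let $\cl(X)$ contain every gate, and select $w^*$ and the nodes $g^0$
with $g\in X$. Rule~1 power dominates all link nodes. Once $g^0$ is
power dominated, Rule~2 at the link node of $g$ gives $g^1$. Once both
copies of every gate in $B$ are power dominated, Rule~2 at the link
node of $(B,g)$ gives $g^0$. Hence the selected set is feasible.

Conversely, let $S$ be feasible. Let $X$ consist of the gates that
have a copy in $S$ or adjacent to $S$. Then $|X|\le3|S|$. Let $P$
consist of $w^*$, all link nodes, and both copies of each gate in
$\cl(X)$. This set contains $S$ and its neighbors. We check that no
node of $P$ has exactly one neighbor outside $P$. The node $w^*$ and
the copies have none. The link node of a gate has none or two. The
link node of $(B,g)$ has none if $B\subseteq\cl(X)$, and at least two
otherwise. Hence $\pd_S\subseteq P$, and $\cl(X)$ contains every gate.
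\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
By Theorem~\ref{Thm:Net} and Lemma~\ref{Lem:Red}, there is an absolute
constant $c_0$ such that for $1\le d\le m$ we obtain, in time
$m^{O(d^2)}$, a graph with $m^{d^2}\le n\le m^{d^2+c_0d}$ and
\[
\Opt(G)\le m^{c_0d}\ \text{ if $\varphi$ is satisfiable},\qquad
\Opt(G)\ge n/m^{2c_0d}\ \text{ otherwise}.
\]
Any ratio smaller than $n/m^{3c_0d}$ separates the two cases. From
$n\ge m^{d^2}$ we get
\[
m^{3c_0d}\le n^{3c_0/d}\qquad\text{and}\qquad
m^{3c_0d}\le2^{3c_0\sqrt{\log n\log m}}.
\]
We may assume that $m$ is large.

For (a), let $d$ be a constant larger than $3c_0/\epsilon$. The
reduction takes polynomial time, and $m^{3c_0d}<n^\epsilon$.

For (b), let $d=(\log m)^{\lceil1/\epsilon\rceil}$. The reduction
takes quasi-polynomial time. We have $\log m\le(\log n)^{\epsilon/2}$,
so $3c_0\sqrt{\log n\log m}<\log^{1/2+\epsilon}n$.

For (c), the assumption gives a $\gamma\in(0,1)$ such that
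satisfiability of $\varphi$ cannot be decided in time
$O(2^{m^\gamma})$. Let $d=\lceil m^{\gamma/3}\rceil$. The reduction,
followed by any polynomial time algorithm, takes time
$2^{o(m^\gamma)}$. Since $\log m\le\frac{3}{2\gamma}\log\log n$, we
may take $c=4c_0/\sqrt\gamma$.
\end{proof}

\section{An Approximation Algorithm for General Graphs}\label{Sec:Alg}
Theorem~\ref{Thm:Main} raises the question of whether $n/\log n$ is
the exact threshold. This section shows that it is not.

\begin{theorem}\label{Thm:Alg}
PDS has a polynomial time algorithm with approximation guarantee
$O(n(\log\log n)^2/\log^{3/2}n)$.
\end{theorem}

The algorithm of \cite{AS} partitions $V$ and guesses the parts that
meet an optimal solution. We alternate such guesses with a local
search. When the local search stops, many nodes of the optimal
solution must lie close together, and one guess captures all of them.

Assume that $n$ is large, write $N[v]$ for the closed neighborhood of
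$v$, and put
\[
Q=\frac{\log^{3/2}n}{(\log\log n)^2},\quad
L=\Bigl\lfloor\frac{\log n}{\log\log n}\Bigr\rfloor,\quad
\Delta=\lceil\log^3n\rceil,\quad D=\Delta^2+\Delta.
\]
We want the ratio $O(n/Q)$. If $\Opt(G)>Q$, then $V$ achieves it. If
$\Opt(G)\le L$, partition $V$ evenly into $\Delta$ parts and try the
$n^{O(1)}$ unions of at most $L$ parts. One of them is feasible and
has size $O(n/\log^2n)$. It remains to handle $L<\Opt(G)\le Q$. We try
every value $k$ in this range, and return the smallest feasible set
found in any of the cases.

\medskip
\noindent{\bf Reducing the degree:} A node of degree at least $\Delta$
lies in $N[v]$ for at least $\Delta$ nodes $v$. Hence the greedy
algorithm dominates all such nodes with $O((n/\Delta)\log n)$
selections. Also select every node with more than $\Delta^2$ neighbors
of degree less than $\Delta$; there are at most $n/\Delta$ of these.
The selected set $S_0$ has size $O(n/\log^2n)$.

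Let $H$ be the graph on $V$ formed by the edges with an end outside
$\pd_{S_0}$. Distances and balls $B(v,r)$ are taken in $H$. Write
$U_S=V\setminus\pd_S$. We will use two properties.
\begin{itemize}
\item[(H1)] The maximum degree of $H$ is at most $D$.
\item[(H2)] If $S\supseteq S_0$ and $v\in V$, then
$N[v]\cap U_S\subseteq B(v,1)$.
\end{itemize}

Fix an integer $k$ with $L<k\le Q$, and put
\begin{gather*}
g=\lceil Q/k\rceil,\qquad r=4g\lceil\log L\rceil+2,\qquad
\rho=r+8g\lceil\log(2gk)\rceil,\\
h=\lfloor4gk/L\rfloor,\qquad p=\Delta D^{\rho+1}.
\end{gather*}

\begin{definition}
A set $Y\subseteq V$ is \emph{compact} if it lies in a connected
subgraph of $H$ with at most $3L$ nodes. A set $S\supseteq S_0$ is
\emph{saturated} if $|\pd_{S\cup Y}\setminus\pd_S|\le g|Y|$ for every
compact $Y$. To \emph{saturate} $S$ is to add compact sets that
violate this inequality until none remains.
\end{definition}
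Violating sets are chosen in a fixed order, so saturation is
deterministic.

\begin{algorithm}[h]
\caption{Search for a given value of $k$}\label{Alg:Main}
\begin{algorithmic}[1]
\STATE Partition $V$ into $p$ parts of size at most $\lceil n/p\rceil$.
\FOR{each sequence $V_1,\dots,V_h$ of parts, with repetitions allowed}
  \STATE $S\leftarrow S_0$; saturate $S$.
  \FOR{$i=1$ to $h$}
    \STATE $S\leftarrow S\cup\bigcup_{v\in V_i}B(v,\rho)$; saturate $S$.
  \ENDFOR
  \STATE Record the feasible set $S\cup U_S$.
\ENDFOR
\STATE Output the smallest recorded set.
\end{algorithmic}
\end{algorithm}

\subsection{Analysis of the algorithm}
Fix a saturated set $S$. A sequence $w_1,w_2,\dots$ of distinct nodes
of $U_S$ is a \emph{$Y$-derivation} if, for every $i$, either
\begin{itemize}
\item[(1)] $w_i\in N[y]$ for some $y\in Y$, or
\item[(2)] there is $v\ne w_i$ with $w_i\in N[v]$ and
$N[v]\cap U_S\subseteq\{w_1,\dots,w_i\}$.
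\end{itemize}
A prefix of a $Y$-derivation is again one. If $S\cup Y$ is feasible,
then listing $U_S$ in the order in which it is power dominated gives a
$Y$-derivation.

The first lemma extends saturation from compact sets to all
derivations that are locally sparse. Its proof uses the ball-growing
method of Awerbuch and Peleg \cite{AP}.

\begin{lemma}\label{Lem:Sparse}
Let $W$ be the node set of a $Y$-derivation. If $|W\cap B(v,r)|\le L$
for all $v$, then $|W|\le2g|Y|$.
\end{lemma}
\begin{proof}
Fix a justification, of type (1) or (2), for each node of $W$. We
group these into \emph{steps}, each with an output and a support. The
nodes justified by the same $y\in Y$, if there are any, are the output
and also the support of one step. A node $w$ justified by $v$ in (2)
gives a step with output $\{w\}$ and support $N[v]\cap U_S$. The
outputs partition $W$. Every support lies in $W$, and by (H2) any two
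of its nodes are at distance at most two.

We remove the steps in groups. Let $K_0$ be the support of a remaining
step. Let $K_{i+1}\supseteq K_i$ be the union of the remaining
supports that meet $K_i$. Stop at the first $i$ with
$|K_{i+1}|\le(1+\frac1{2g})|K_i|$. Remove the set $F$ of steps whose
supports meet $K_i$, and call $K=K_{i+1}$ a \emph{cluster} with
\emph{kernel} $K_i$. Repeat until no step remains.

For $w\in K_0$ we have $K_j\subseteq B(w,2j+2)$. Put
$j=2g\lceil\log L\rceil$. If the process did not stop at some $i<j$,
then $K_j\subseteq B(w,r)$ would have more than
$(1+\frac1{2g})^j\ge L$ nodes, which is impossible. Hence each cluster
lies in a ball of radius $r$ and has at most $L$ nodes. A kernel is
disjoint from all later clusters, so
\[
|W|\le\sum_K|K|\le\Bigl(1+\frac1{2g}\Bigr)|W|.
\]

For a cluster $K$ with set of steps $F$, let $Y_K$ consist of the
nodes $y\in Y$ whose step is in $F$, together with the nodes of $K$
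that are not outputs of $F$. Induction along the derivation gives
$K\subseteq\pd_{S\cup Y_K}$.

The set $Y_K$ is compact. Indeed, $K$ is connected by paths of length
at most two between its nodes, so fewer than $L$ further nodes make it
connected in $H$. Moreover $|Y_K|\le|K|$, and each node of $Y_K$ is
within distance one of $K$. Saturation now gives $|K|\le g|Y_K|$.
Since the outputs partition $W$,
\[
|W|\le g\sum_K|Y_K|\le g\Bigl(|Y|+\sum_K|K|-|W|\Bigr)
\le g|Y|+\frac{|W|}2.\qedhere
\]
\end{proof}

\begin{lemma}\label{Lem:Ball}
Let $S\cup Z$ be feasible, where $|Z|\le k$. If $|U_S|>2gk$, then some
ball of radius $\rho$ contains at least $L/(4g)$ nodes of $Z$.
\end{lemma}
\begin{proof}
Order $U_S$ as a $Z$-derivation. By Lemma~\ref{Lem:Sparse}, some ball
of radius $r$ contains more than $L$ of its nodes. Let $W$ be the
shortest prefix with $|W\cap B(v,r)|=L$ for some $v$, and fix this
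$v$. Every ball of radius $r$ contains at most $L$ nodes of $W$, so
$|W|\le2gk$ by the same lemma.

Put $W_i=W\cap B(v,r+2i)$. Since $|W|\le2gk$, there is an
$i<4g\lceil\log(2gk)\rceil$ with $|W_{i+1}|\le(1+\frac1{4g})|W_i|$.
Let
\[
Y=\bigl(Z\cap B(v,\rho)\bigr)\cup(W_{i+1}\setminus W_i).
\]
In the inherited order, $W_{i+1}$ is a $Y$-derivation. A node of
$W_{i+1}\setminus W_i$ justifies itself by (1). A node of $W_i$ keeps
its original justification, which by (H2) involves only nodes within
distance two of it. Lemma~\ref{Lem:Sparse} gives
\[
|W_{i+1}|\le2g|Y|\le2g\,|Z\cap B(v,\rho)|+\frac{|W_{i+1}|}2.
\]
The lemma follows, because $|W_{i+1}|\ge L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Alg}]
We first bound the running time. A connected subgraph with at most
$3L$ nodes is covered by a walk of length at most $6L$. By (H1), there
are at most $n(D+1)^{6L}2^{3L}=n^{O(1)}$ compact sets, and they can be
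listed in polynomial time. So saturation takes polynomial time. Since
$gk\le2Q$ and $k>L$, both $g$ and $h$ are
$O(Q/L)=O(\sqrt{\log n}/\log\log n)$. Also $\rho=O(g\log\log n)$, so
\[
\log p=O\bigl(g(\log\log n)^2\bigr)
=O\bigl(\sqrt{\log n}\,\log\log n\bigr).
\]
Hence $p\le n$, and the number of sequences is $p^h=n^{O(1)}$.

Now let $k=\Opt(G)$, and let $Z^*$ be an optimal solution. We choose a
sequence of parts one part at a time. If $|U_S|>2gk$ after a
saturation, apply Lemma~\ref{Lem:Ball} to $Z=Z^*\setminus S$, and let
the next part contain the center of the resulting ball. This adds at
least $L/(4g)$ new nodes of $Z^*$ to $S$. Otherwise choose any part.
Since $(h+1)L/(4g)>k$, we cannot have $|U_S|>2gk$ after all $h+1$
saturations. As $U_S$ only shrinks, $|U_S|\le2gk\le2Q$ at the end.

Along this sequence, saturation adds at most $n/g$ nodes in total,
because each added set $Y$ power dominates more than $g|Y|$ new nodes.
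The balls add at most
$h\lceil n/p\rceil D^{\rho+1}\le2hn/\Delta=O(n/\log^2n)$ nodes. The
recorded set therefore has size $n/g+O(n/\log^2n)=O(kn/Q)$.
\end{proof}

\section{PDS in Directed Graphs}
\textsc{Directed PDS} \cite{AS} is obtained by replacing ``neighbor''
with ``out-neighbor'' in Rules 1 and 2.

\begin{theorem}\label{Thm:Dir}
Parts (a)--(c) of Theorem~\ref{Thm:Main} hold for \textsc{Directed
PDS}, even on directed acyclic graphs in which every directed path has
at most two edges. Theorem~\ref{Thm:Alg} holds for \textsc{Directed
PDS} on all directed graphs.
\end{theorem}
\begin{proof}
In the bipartite graph of Section~\ref{Sec:Red}, direct the edges from
$w^*$ to the link nodes, and from the link nodes to the copies. The
first half of the proof of Lemma~\ref{Lem:Red} uses edges only in
these directions. In the second half, the neighbors outside $P$ of a
node in $P$ are all out-neighbors, so the counts are unchanged. Thus
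the lemma still holds, and the hardness results follow.

For the algorithm, let $N[v]$ consist of $v$ and its out-neighbors.
Form $S_0$ by greedily dominating the nodes of in-degree at least
$\Delta$, and adding every node with more than $\Delta^2$
out-neighbors of in-degree less than $\Delta$. Again
$|S_0|=O(n/\log^2n)$. Let $H$ be the undirected graph formed by the
edges whose head is outside $\pd_{S_0}$. A node is the head of fewer
than $\Delta$ of these edges and the tail of at most $\Delta^2$. So
(H1) and (H2) hold, and the rest of Section~\ref{Sec:Alg} applies as
written.
\end{proof}

\section{Conclusions}
Unless $\p=\np$, the best polynomial time approximation ratio for PDS
has exponent one, in both undirected and directed graphs. The same
construction settles the exponent for two related problems. In
\textsc{Target Set Selection}, each node of an undirected graph has a
threshold, and it becomes active once that many of its neighbors are
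active. The goal is a smallest initial set that activates every node.

\begin{proposition}\label{Pro:Other}
Parts (a)--(c) of Theorem~\ref{Thm:Main} hold for MMSA, where $n$
counts inputs and gates, and for \textsc{Target Set Selection} with
thresholds at most two.
\end{proposition}
\begin{proof}
For MMSA, take the first $d$ stages of the network of
Section~\ref{Sec:Net}, with inputs $L_0$, and output the AND of $L_d$.
This circuit has size between $N$ and $Nm^{O(d)}$. If $\varphi$ is
satisfiable, it accepts the set $T^d$ from Lemma~\ref{Lem:Net}.
Otherwise, (\ref{Eq:Grow}) with $f_i=0$ shows that every accepted set
has at least $N/2^d$ inputs.

For \textsc{Target Set Selection}, give each OR gate of $\net$
threshold one, and each AND gate a threshold equal to its in-degree.
Replace each edge $(u,v)$ by a one-way gadget, as in \cite{Ch}: two
nodes of threshold one adjacent to $u$, and a node of threshold two
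adjacent to both of them and to $v$. The graph is larger than $\net$
by a constant factor. Activating $u$ activates the whole gadget, so a
selected gadget node may be replaced by $u$. If no gadget node is
selected, the gadget stays inactive until $u$ is active. Hence the
optimum is $\gen(\net)$.

In both cases, choose $d$ as in the proof of Theorem~\ref{Thm:Main}.
\end{proof}

We have not determined the exact factor that can be saved over the
trivial ratio $n$ for PDS. It is at least $\log^{3/2-o(1)}n$, and under
the Exponential Time Hypothesis it cannot reach
$2^{c\sqrt{\log n\log\log n}}$. In particular, we do not know whether
the ratio $n/\log^jn$ can be achieved for every constant $j$. Our
reduction does not produce planar graphs, so it leaves open the
question in \cite{AS} of whether planar PDS has a polynomial time
approximation scheme.

\begin{thebibliography}{99}
\bibitem{AS} A. Aazami and M. D. Stilp. Approximation algorithms and
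hardness for domination with propagation. arXiv:0710.2139, 2007.
\bibitem{ADF} K. A. Abrahamson, R. G. Downey and M. R. Fellows.
Fixed-parameter tractability and completeness IV: On completeness for
W[P] and PSPACE analogues. \emph{Ann. Pure Appl. Logic} 73, 1995.
\bibitem{ABMP} M. Alekhnovich, S. Buss, S. Moran and T. Pitassi.
Minimum propositional proof length is NP-hard to linearly approximate.
\emph{J. Symbolic Logic} 66, 2001.
\bibitem{AP} B. Awerbuch and D. Peleg. Sparse partitions.
\emph{FOCS}, 1990.
\bibitem{BG} T. Bl\"asius and M. G\"ottlicher. An efficient algorithm
for power dominating set. arXiv:2306.09870, 2023.
\bibitem{CNW} M. Charikar, Y. Naamad and A. Wirth. On approximating
target set selection. \emph{APPROX/RANDOM}, 2016.
\bibitem{Ch} N. Chen. On the approximability of influence in social
networks. \emph{SIAM J. Discrete Math.} 23, 2009.
\bibitem{DS} I. Dinur and S. Safra. On the hardness of approximating
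label-cover. \emph{Inform. Process. Lett.} 89, 2004.
\bibitem{GL} O. Goldreich and L. A. Levin. A hard-core predicate for
all one-way functions. \emph{STOC}, 1989.
\bibitem{GHN} M. G\"ottlicher, L. Hofmann and C. Niederbudde. From FPT
to W[P]: Classifying zero forcing, power domination and their
variants. arXiv:2609.29966, 2026.
\bibitem{GLRZ} V. Guruswami, B. Lin, X. Ren and X. Zheng. On the
approximability of parameterized minimum monotone satisfying
assignment. arXiv:2607.06852, 2026.
\bibitem{GUV} V. Guruswami, C. Umans and S. Vadhan. Unbalanced
expanders and randomness extractors from Parvaresh--Vardy codes.
\emph{J. ACM} 56(4), 2009.
\bibitem{Ha} L. H. Harper. Optimal assignments of numbers to vertices.
\emph{J. Soc. Indust. Appl. Math.} 12, 1964.
\bibitem{HHHH} T. W. Haynes, S. M. Hedetniemi, S. T. Hedetniemi and
M. A. Henning. Domination in graphs applied to electric power
networks. \emph{SIAM J. Discrete Math.} 15, 2002.
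\bibitem{Ma} D. Marx. Completely inapproximable monotone and
antimonotone parameterized problems. \emph{J. Comput. System Sci.} 79,
2013.
\bibitem{Um} C. Umans. Hardness of approximating $\Sigma_2^p$
minimization problems. \emph{FOCS}, 1999.
\end{thebibliography}
\end{document}
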